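# An exact and stable formula for the radiated angular momentum at a finite extraction radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the angular momentum radiated to null infinity in terms of the Weyl scalar $\psi_4$ on a single sphere of finite radius $r$. The formula is exact when the field outside the sphere is an outgoing linear perturbation of Kerr, and it needs no extrapolation, integration constants or low-frequency cutoff. We prove that it is a bounded quadratic form in the recorded signal, uniformly in frequency and multipole order. The proof covers $r\ge3M$ in Schwarzschild and $r\ge50M$ in Kerr with $|a|\le M$. In Schwarzschild the reconstruction of the waveform is also causal. An elementary version, for $J_z$ in Kerr and for all three components in Schwarzschild, obeys the same bound and has relative error $O(r^{-10})$ in each mode.

## I. Introduction

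A standard check on a simulation of a black-hole binary compares the angular momentum lost by the system with that carried by its waves. Lousto and Zlochower [1] gave the three components of the latter as sums over the spin-weighted harmonic modes of $\psi_4$ at null infinity. They verified their coefficients for $\ell\le10$; formulae valid for every $\ell$ can be found in Refs. [2,3]. Applying these formulae to a simulation takes two further steps. The data must be carried from finite radius to infinity, and they must be integrated twice in time. The second step amplifies low-frequency errors without bound and is usually controlled by a cutoff chosen by hand [4].

Short of a nonlinear characteristic evolution [5], the first step can be treated in black-hole perturbation theory. Burko and Hughes [6] expanded the finite-radius flux in Kerr through relative order $r^{-3}$. Nakano, Healy, Lousto and Zlochower [7] corrected the waveform through order $r^{-2}$, at the cost of more time integrals. For nonrotating backgrounds, exact "teleportation" kernels were introduced for the Regge–Wheeler and Zerilli equations [8], and recently by Bishoyi, Field and Lau for $\psi_4$ [9]. These kernels are evaluated numerically for each $\ell$ and $r$, and the zeros of the Regge–Wheeler and Zerilli solutions have been studied numerically in Ref. [10].

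An exact method of this kind divides by the outgoing radial solution at the extraction radius. To our knowledge it has not been proved that this solution stays away from zero for $\psi_4$ when $M>0$. At a zero, a wave could carry angular momentum to infinity while $\psi_4$ vanished on the sphere.

Here we prove a lower bound for that solution which is uniform in frequency, multipole order and spin. The resulting formula removes both steps at once: the exact finite-radius correction cancels the low-frequency singularity of the time integrals. We also obtain the correction to the flux in closed form through order $r^{-9}$.

## II. Derivation

### A. The transfer function

We use outgoing Kerr coordinates $(u,r,\theta,\phi)$ and the Kinnersley tetrad, and set
$$\psi=2r^{-3}(r-ia\cos\theta)^4\psi_4 .$$
As $r\to\infty$, $\psi\to\partial_u^2h$, where $h=\lim r(h_+-ih_\times)$. Write $\hat h=\int he^{i\omega u}du$, and let $\vec{\mathcal L}$ be the angular momentum operator on functions of spin weight $-2$. Up to conventions, the time integral of the formula of Ref. [1] is
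$$\vec J=\frac1{32\pi^2}\int d\omega\;\omega\oint \bar{\hat h}\,\vec{\mathcal L}\hat h\,d\Omega .\tag{1}$$

For real $\omega$ we expand in the orthonormal spheroidal harmonics $S_{\ell m}$. They are the eigenfunctions, with eigenvalues $\lambda$, of
$$\mathcal L^2-2+a^2\omega^2\sin^2\theta-4a\omega\cos\theta-2am\omega .\tag{2}$$
Put $L^2=(\ell-1)(\ell+2)$, so that $|m|\le\ell\le L$. The min–max principle gives
$$|\lambda-L^2+2am\omega|\le4|a\omega|+a^2\omega^2 .\tag{3}$$
With $\Delta=r^2-2Mr+a^2$ and $K=(r^2+a^2)\omega-am$, we abbreviate
$$\mu=\frac Mr,\quad \epsilon=\frac ar,\quad f=\frac\Delta{r^2},\quad x=\omega r,$$
$$\tilde m=m-a\omega,\quad p=a\omega\tilde m,\quad \kappa=\frac K{\omega r^2}=1-\frac p{x^2}.$$

Each mode of $r^3\hat\psi$ obeys the radial Teukolsky equation [11], which in these coordinates is
$$\Delta\Phi''+(2iK-\Delta')\Phi'-(6i\omega r+\lambda)\Phi=0 .\tag{4}$$
Let $\Phi$ be the outgoing solution, fixed by an asymptotic power series $r^3(1+O(1/r))$, and put $T=\Phi/r^3$. By an outgoing perturbation we mean one whose modes outside the extraction sphere are multiples of $\Phi$, so that
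$$\hat\psi_{\ell m}(\omega,r)=-\omega^2\,T_{\ell m}(\omega,r)\,\hat h_{\ell m}(\omega).\tag{5}$$
Our task is to bound the weight $W=|T|^2$ from below.

### B. An identity for the weight

The identity below is the conserved Wronskian of Teukolsky and Press [12], combined with the first-order form of the Teukolsky–Starobinsky relations used by Chandrasekhar [13]. We derive it to fix normalizations.

Differentiating Eq. (4) $j$ times gives
$$\Delta\Phi^{(j+2)}+[(j-1)\Delta'+2iK]\Phi^{(j+1)}+[j(j-3)+2i(2j-3)\omega r-\lambda]\Phi^{(j)}+2i\omega j(j-4)\Phi^{(j-1)}=0.\tag{6}$$
For $j=4$ this is the spin $+2$ equation for $\Phi^{(4)}$. Let $\Psi\sim r^{-5}$ be its outgoing solution, and put $\Theta=\Delta^2\Psi$. The $1/r$ coefficient of the series for $\Phi$ is $\mathcal C/(384\omega^4)$, where
$$\mathcal C=(\lambda^2+2\lambda+12p)^2+16p\lambda^2+96\lambda a^2\omega^2+144M^2\omega^2 .$$
This is the radial Teukolsky–Starobinsky constant, which is positive for all real $\omega$, all $(\ell,m)$ and $|a|\le M$ [14].

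Using Eq. (6) with $j=0,1,2$ to eliminate higher derivatives, we find
$$\frac{\mathcal C}{16\omega^4}\Theta=\Delta^2\Phi^{(4)}=\alpha\Phi+\frac{iB}\Delta\Phi',\tag{7}$$
where
$$\alpha=(\lambda+6i\omega r)\Big[\lambda+2-2i\omega r+\frac{2iK(2iK+\Delta')}{\Delta}\Big]-6i\omega(2iK+\Delta'),$$
$$B=8K^3-4K[\lambda\Delta-2(M^2-a^2)]-8\omega\Delta(Mr-a^2).$$

Let $\mathcal S'=K/\Delta$. For any solution of the spin $+2$ equation, its conjugate multiplied by $e^{-2i\mathcal S}\Delta^2$ solves Eq. (4) [12]. Apply the second equality in Eq. (7) to the solution $e^{-2i\mathcal S}\bar\Theta$ and conjugate. The left side, $\Delta^2e^{-2i\mathcal S}(e^{2i\mathcal S}\Theta)^{(4)}$, then solves Eq. (4) and has a power series starting with $16\omega^4r^3$. Hence
$$16\omega^4\Phi=\Big(\bar\alpha+\frac{2BK}{\Delta^2}\Big)\Theta-\frac{iB}\Delta\Theta' .\tag{8}$$

The Wronskian of the two solutions of Eq. (4), evaluated at infinity, is
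$$\Phi\Big(\bar\Theta'-\frac{2iK}\Delta\bar\Theta\Big)-\bar\Theta\Phi'=-2i\omega\Delta .$$
Multiply this by $iB/\Delta$ and remove the derivatives with Eqs. (7) and (8). The terms containing $\alpha$ cancel, leaving
$$W=\beta+\frac{\mathcal Cf^4}{256x^8}\,\rho,\qquad \rho=|r^5\Psi|^2,\tag{9}$$
$$\beta=\frac{B}{8\omega^3r^6}=\kappa^3-\kappa\,\frac{\lambda f-2(\mu^2-\epsilon^2)}{2x^2}-\frac{f(\mu-\epsilon^2)}{x^2}.$$

Only $\rho$ is not elementary. We define the elementary weight
$$W_0=\beta+\frac{\mathcal Cf^4}{256x^8}\,\rho_0,\qquad\rho_0=1+\frac{3(L^2-4)f}{2x^2}.\tag{10}$$
Since $r^5\Psi=1+i(\lambda-4)/(2x)+O(r^{-2})$, both $\rho$ and $\rho_0$ are $1+O(r^{-2})$. For each mode, locally uniformly in $\omega\ne0$, it follows that
$$W=W_0\,[1+O(r^{-10})].\tag{11}$$

At low frequency $\beta$ can be negative, so Eq. (9) does not by itself exclude zeros. Our main result does.

**Theorem.** *Suppose that either* (S) *$a=0$ and $r\ge3M$, or* (K) *$|a|\le M$ and $r\ge50M$. Then for all $\ell\ge2$, $|m|\le\ell$ and real $\omega\ne0$,*
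$$W,\ W_0\ \ge\ \frac1{121}\max\Big\{1,\Big(\frac{\omega_\ell}{\omega}\Big)^8\Big\},\qquad\omega_\ell=\frac{L\sqrt f}{2r}.\tag{12}$$
*In case* (S) *we also have $W\ge W_0$. Moreover, in that case $T$ extends holomorphically to ${\rm Im}\,\omega>0$, where $|T|\ge1/11$.*

The proof occupies the next three subsections.

### C. A lower bound for outgoing solutions

From now on $\xi=1/r$ and a prime means $d/d\xi$. Define $\nu$, $n$ and $w$ by
$$\nu=\frac{\lambda-L^2}{2\omega}=an,\qquad r^5\Psi=e^{i\nu\xi}w .$$
For $a=0$ we have $\nu=0$, and $n$ drops out. Then $\rho=|w|^2$, and the spin $+2$ equation becomes
$$Aw''+bw'=zw,\qquad A=\xi^2f,\tag{13}$$
$$b=\xi(6-18\mu+12\epsilon^2)-2i\omega+2i\epsilon\xi(\tilde m+fn),$$
$$z=L^2-4+30\mu+\epsilon^2(s-30)-i\epsilon[10\tilde m+n(6-18\mu+12\epsilon^2)],$$
with $s=2n\tilde m+fn^2$.

Where $z\neq0$, the function $\chi=-2i\omega w'/z$ tends to $1$ as $\xi\to0$. Dividing Eq. (13) by $z$ and differentiating shows that it solves an equation of the same form,
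$$A\chi''+b_1\chi'=z_1\chi,\qquad b_1=b+A'+\frac{Az'}z,\qquad z_1=z-b'-\Big(\frac{Az'}z\Big)'.\tag{14}$$
For real $\omega$ we record
$$2\,{\rm Re}\,b-A'=\xi(10-30\mu+20\epsilon^2),$$
$$z-b'=L^2-10+66\mu+\epsilon^2(s-66)-i\epsilon[14\tilde m+n(10-30\mu+20\epsilon^2)].$$

The next estimate uses a function of Sonine–Pólya type.

**Lemma.** *Let $w$ solve an equation of the form (13) on $(0,\xi_0]$, with $w\to1$ and $w'$ bounded as $\xi\to0$. Choose a $C^1$ function $c>0$ with $\xi^2/c\to0$, a number $d\ge0$, and a function $\eta\ge0$ with $\delta=\int_0^{\xi_0}\eta\,d\xi<\infty$. Put $D=2\,{\rm Re}\,b-A'+Ac'/c$, and suppose that*
$$|z-c|^2\le d\,\xi c\eta,\qquad D_*:=D-d\,\xi-\eta A\ge0 .$$
*Then on $(0,\xi_0]$*
$$|w|^2\ge e^{-\delta}\Big(1+\int_0^\xi\frac{D_*}c|w'|^2\Big)+\frac Ac|w'|^2 .\tag{15}$$

*Proof.* The function $F=|w|^2-A|w'|^2/c$ tends to $1$ as $\xi\to0$, and
$$cF'=D|w'|^2-2\,{\rm Re}[(z-c)w\bar w'].$$
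The last term is at most $d\,\xi|w'|^2+c\eta|w|^2$ in modulus. Substituting $|w|^2=F+A|w'|^2/c$ gives $F'+\eta F\ge D_*|w'|^2/c$, and integration gives Eq. (15). ∎

We also need two elementary inequalities for $y\ge0$:
$$1-y+\frac{\Gamma y^4}{16}\ge\frac13\Big(1-\frac{27}{16\Gamma}\Big)\qquad(\Gamma\ge27/16),\tag{16}$$
$$g(y):=0.938-1.005y+\frac{y^4(0.97+1.24y)}{16}\ge0.029+\frac{y^4}{800}.\tag{17}$$
The first holds because the minimum of its left side is $1-(27/16\Gamma)^{1/3}$. For the second, the convex function $y^4(0.95+1.24y)/16$ lies above its tangent at $y=8/7$, and hence above $1.015y-0.909$. Note that $W\ge g(y)$ implies Eq. (12) whenever $(\omega_\ell/\omega)^2\le0.53y$.

### D. Schwarzschild background

Let $a=0$ and $\mu\le1/3$. Then $z=L^2-4+30\mu$ is real and nondecreasing. Take $c=z$ and $d=\eta=0$ in the Lemma. For ${\rm Im}\,\omega\ge0$ we have $D\ge10\xi(1-3\mu)\ge0$, so
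$$|w|\ge1,\qquad f\,|\xi w'/w|^2\le z .\tag{18}$$
If $z\equiv0$, then $w\equiv1$ and these hold trivially. The same remark applies to $\chi$ below.

**Real frequencies.** For $\ell=2$, Eq. (18) already gives $\rho\ge\rho_0$. Now let $L^2$ be any real number with $L^2\ge10$. Then
$$z_1=L^2-10+66\mu-\frac{dQ}{d\mu},\qquad Q=(\mu-2\mu^2)\,\frac{30\mu}z .$$
Both factors of $Q$ are nonnegative and concave. The first has slope at most $1$, and the second has slope between $0$ and $5$. Hence $d^2Q/d\mu^2\le10$, while $dQ/d\mu=0$ at $\mu=0$.

It follows that $z_1$ is nondecreasing and $z_1\ge L^2-10+56\mu$. Since $A'\ge0$ and $z'\ge0$, the Lemma applies to Eq. (14) with $c=z_1$ and gives $|\chi|\ge1$. Thus $|w'|\ge z/(2|\omega|)$, and Eq. (15) yields
$$\rho\ge1+\frac{L^2-4}{4\omega^2}\Big[\xi^2f+\int_0^\xi10\xi(1-3\mu)\,d\xi\Big]=\rho_0 .$$
So $W\ge W_0$ for every $\ell$.

Here $\beta=1-(L^2f+2\mu-6\mu^2)/(2x^2)$, and $2\mu-6\mu^2\le0.268f$ for all $\mu$. With $y=(L^2+0.268)f/(2x^2)$ we obtain
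$$W_0\ge1-y+\frac{\Gamma\rho_0y^4}{16},\qquad\Gamma=\frac{L^4(L^2+2)^2}{(L^2+0.268)^4}\ge1 .$$

- For $L^2\ge10$ we have $\rho_0\ge1+1.75y$, so $W_0\ge g(y)$. Also $(\omega_\ell/\omega)^2\le y/2$.
- For $\ell=2$ we have $\Gamma>1.735$, and Eq. (16) gives $W_0>0.009>1/121$. If $Y=(\omega_2/\omega)^2=f/x^2\ge1$, then also $W_0\ge1-2.134Y+2.25Y^4\ge Y^4$.

This proves Eq. (12) in case (S).

**Complex frequencies.** For ${\rm Im}\,\omega\ge0$ and $\omega\ne0$, $\Psi$ is the recessive solution at $r=\infty$. By the standard theory of irregular singular points [15], it is holomorphic in ${\rm Im}\,\omega>0$ and jointly continuous in $(\omega,L^2,M)$. Equation (8), with $\bar\alpha$ read as a polynomial in $\omega$, continues $T$ to this region:
$$T=\frac{f^2w\,G}{16x^4},\qquad G=\bar\alpha+\frac{2BK}{\Delta^2}-\frac{iB}\Delta\frac{\partial_r\Theta}\Theta .$$

By Eq. (18), $\partial_r\Theta/\Theta$ is bounded independently of $\omega$. Both $\bar\alpha$ and $B$ are cubic in $\omega$, and $B$ vanishes at $\omega=0$. Therefore
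$$G\to L^2(L^2+2)\quad(\omega\to0),\qquad G=\frac{16x^4}{f^2}+O(|\omega|^3)\quad(\omega\to\infty),$$
uniformly in the closed half-plane and on compact sets of parameters. We have also shown that $G$ has no real zeros.

By the argument principle, the number of zeros of $G$ in ${\rm Im}\,\omega>0$ does not change when $M$ is lowered to $0$ at fixed $r$. For $\ell\ge3$ it also does not change when $L^2$ is then lowered to $10$. At the two endpoints, with $\zeta=-2ix$, Eq. (4) gives
$$\begin{aligned}\zeta^4T&=\zeta^4+4\zeta^3+12\zeta^2+24\zeta+24&&(\ell=2),\\ \zeta^5T&=\zeta^5+10\zeta^4+60\zeta^3+240\zeta^2+600\zeta+720&&(\ell=3).\end{aligned}\tag{19}$$
The first columns of the Routh arrays are $(1,4,6,8,24)$ and $(1,10,36,280/3,1752/7,720)$. All entries are positive, so all roots have ${\rm Re}\,\zeta<0$, that is, ${\rm Im}\,\omega<0$.

Thus $G$ has no zeros in the closed upper half-plane. It follows that $1/T$ and $1/(\omega^2T)$ are bounded and holomorphic in its interior. The Phragmén–Lindelöf principle then extends the bound $|T|\ge1/11$ from the real axis.

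### E. Kerr background

Now $|\epsilon|\le\mu\le0.02$ and $0.96\le f\le1$ on the whole integration interval. By the symmetry $(\omega,m)\to(-\omega,-m)$ we may take $\omega>0$. Put $y_0=L^2/(2x^2)$. Every lower bound for $\rho$ used below also holds for $\rho_0$, so the estimates cover $W_0$ as well as $W$.

If $\kappa>0$ or $\lambda\ge1$, then
$$\beta\ge\kappa^3-\frac{|\kappa|\lambda f}{2x^2}-\frac{\mu f}{x^2}.\tag{20}$$

**High frequencies, $y_0\le0.8$.** Here $L/x\le1.265$, so $\kappa\ge0.974$ and $\mu/x^2\le0.008$. Equation (3) gives $\lambda/(2x^2)\le0.851$. Since $\mathcal C>0$,
$$W\ge\beta\ge\kappa(\kappa^2-0.851)-0.008>0.08 .$$
As $\omega>\omega_\ell$, this proves Eq. (12) in this range.

In the remaining cases $y_0\ge0.8$. Hence $|a\omega|\le0.016L$, and Eq. (3) gives $|n+m|\le2+0.008L$. We will use
$$10\tilde m+6n=4m+6(n+m)-10a\omega,\qquad 14\tilde m+10n=4m+10(n+m)-14a\omega .$$

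**Low frequencies, $\ell=2$.** We have $|n|\le4.016$ and $|\tilde m|\le2.032$. Therefore $|{\rm Im}\,z|\le21.9\mu$ and $|{\rm Re}\,z-30\mu|\le1.25\mu$, so $|z-30\mu|\le22\mu$. Apply the Lemma with $c=30\mu$, $d=10$ and $\eta=1.614M$. Since $D\ge10.3\xi$, we have $D_*\ge0$, and so
$$\rho\ge e^{-0.0323}>0.968 .$$

Suppose first that $x\ge1$, so that $\omega\ge\omega_2$. Then $3.74\le\lambda\le4.26$, $|p|\le0.0651$ and $\kappa\ge0.96$. Put $\tilde\lambda=\lambda+2\mu/\kappa$ and $y=\tilde\lambda f/(2\kappa^2x^2)$. Equations (9) and (20) give
$$W\ge\kappa^3\Big(1-y+\frac{\Gamma y^4}{16}\Big),\qquad\Gamma=\frac{\mathcal C\kappa^5\rho}{\tilde\lambda^4}\ge0.925\,\frac{\mathcal C\kappa^5}{\lambda^4}.$$

- If $p<0$, then $\kappa>1$ and $\mathcal C/\lambda^4\ge(1+2/\lambda-12|p|/\lambda^2)^2-16|p|/\lambda^2>1.92$.
- If $p\ge0$, then $am\omega\ge a^2\omega^2$, so Eq. (3) gives $\lambda\le4.128$. Hence $\mathcal C/\lambda^4\ge2.203(1+1.37p)$. Since $p\ge1-\kappa$, we also have $\kappa^5(1+1.37p)\ge0.86$.

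In both cases $\Gamma>1.75$, and Eq. (16) gives $W\ge0.96^3/84>1/121$.

Suppose next that $x\le1$. Then $|\lambda-4|\le0.161$ and $|p|\le0.0404$. So $\mathcal C>469$, and the second term of Eq. (9) exceeds $1.5x^{-8}$. Since $|\kappa-1|\le0.0404/x$, Eq. (20) gives
$$\beta\ge1-2.101x^{-2}-0.211x^{-3}\ge-1.32x^{-8}.$$
Thus $W\ge0.18x^{-8}$, which implies Eq. (12).

**Low frequencies, $\ell\ge3$.** Now $L^2\ge10$, and
$$|n+m|\le0.641L,\quad|n|\le1.641L,\quad|\tilde m|\le1.016L,\quad|s|\le6.1L^2 .$$
Put $c={\rm Re}\,z$ and $c_1={\rm Re}(z-b')$. Term-by-term estimates of the expressions in Sec. II C give
$$c\ge0.59L^2,\qquad\xi c'/c\ge-0.01,\qquad|{\rm Im}\,z|\le8.6L\mu,$$
$$|\xi z'|\le30\mu+9.2L\mu+18.4L^2\mu^2,\qquad|\xi^2z''|\le38L^2\mu^2,$$
$$c_1\ge6L^2\mu,\qquad\xi c_1'/c_1\ge-0.05,\qquad|{\rm Im}(z-b')|\le11.7L\mu .$$
For the bound on $c_1$, note that $c_1\ge63\mu$ if $\ell=3$ and $c_1\ge0.44L^2$ if $\ell\ge4$.

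It follows that $|\xi z'/z|\le11\mu$ and $|\xi^2z''/z|\le1.3\mu$. Hence $|(Az'/z)'|\le26\mu$ and $|z_1-c_1|\le20L\mu$.

Apply the Lemma to Eq. (14) with comparison function $c_1$, $d=12$ and $\eta=50M/9$. Here $D\ge12.6\xi$, so $D_*\ge0$ and $|\chi|^2\ge e^{-1/9}>0.89$. That is, $|w'|^2\ge0.89c^2/(4\omega^2)$.

Now apply the Lemma to Eq. (13) with comparison function $c$, $d=1$ and $\eta=126M^2\xi$. Then $D_*\ge8.3\xi$ and $e^{-\delta}>0.975$, so
$$\rho\ge0.975+(0.975\times4.15+0.96)\,\frac{0.89\times0.59L^2}{4x^2}\ge0.975+1.31y_0 .$$

Equation (3) gives $|\lambda-L^2|\le0.053L^2$. Also $|p|\le0.0172\lambda$, so $\mathcal C\ge\lambda^4$. Put $y=\lambda f/(2x^2)$, which lies between $0.909y_0$ and $1.053y_0$. Then
$$|\kappa-1|\le0.031\sqrt y,\qquad(\omega_\ell/\omega)^2\le0.53y,$$
$$W\ge\kappa^3-|\kappa|y-0.005y+\frac{y^4(0.97+1.24y)}{16}.$$

- For $y\le3$, use $\kappa^3\ge1+3(\kappa-1)$ and $\sqrt y\,(3-y)\le2$. These give $\kappa^3-\kappa y\ge0.938-y$, so $W\ge g(y)$.
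- For $y\ge3$ we have $|\kappa|\le0.61\sqrt y$, so $W\ge0.29y^4-0.84y^{3/2}\ge0.2y^4$.

Either bound implies Eq. (12). This completes the proof of the Theorem. ∎

### F. The radiated angular momentum

By the Theorem, Eq. (5) can be inverted at every $\omega\ne0$. All three components of $\vec J$ follow exactly on inserting
$$\hat h=-\sum_{\ell m}\frac{\hat\psi_{\ell m}}{\omega^2T_{\ell m}}\,S_{\ell m}\tag{21}$$
in Eq. (1). The phase of $T$ drops out of the axial component:
$$\boxed{\,J_z=\frac1{32\pi^2}\int d\omega\sum_{\ell m}\frac{m\,|\hat\psi_{\ell m}|^2}{\omega^3\,W_{\ell m}}\,}\tag{22}$$
For $a=0$, $T$ does not depend on $m$, and its phase drops out of the other components too:
$$\boxed{\,J_x+iJ_y=\frac1{32\pi^2}\int d\omega\sum_{\ell m}\sqrt{\ell(\ell+1)-m(m+1)}\;\frac{\bar{\hat\psi}_{\ell\,m+1}\,\hat\psi_{\ell m}}{\omega^3\,W_\ell}\,}\tag{23}$$
Setting $W=1$ gives back the formulae of Ref. [1]. Setting $W=W_0$ gives elementary formulae whose error in each mode is that of Eq. (11).

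**Corollary.** *Let $\|\cdot\|$ be the $L^2$ norm over time and angles. In cases* (S) *and* (K), *for any two square-integrable signals $\psi$ and $\tilde\psi$ on the sphere,*
$$\|h\|\le\frac{11r^2}f\|\psi\|,\qquad|\vec J[\psi]-\vec J[\tilde\psi]|\le\frac{6.1\,r^3}{f^{3/2}}\,\big(\|\psi\|+\|\tilde\psi\|\big)\,\|\psi-\tilde\psi\| .\tag{24}$$
*The second bound also holds for Eqs. (22) and (23) with $W_0$ in place of $W$. In case* (S), *$h(u)$ depends only on $\psi(u')$ for $u'\le u$.*

*Proof.* Let $\varpi=\max(|\omega|,\omega_\ell)$, so that $\varpi\ge\sqrt f/r$. Equation (12) gives $|\hat h_{\ell m}|\le11|\hat\psi_{\ell m}|/\varpi^2$, which is the first bound.

By Eqs. (2) and (3), at each frequency
$$\oint|\vec{\mathcal L}\hat h|^2d\Omega\le\sum_{\ell m}(L^2+2+8|a\omega|+a^2\omega^2)|\hat h_{\ell m}|^2\le\frac{6.25r^2}f\sum_{\ell m}\varpi^2|\hat h_{\ell m}|^2 .$$
Hence $\|\vec{\mathcal L}\,\partial_uh\|\le27.5\,rf^{-1/2}\|\psi\|$. The Hermitian form underlying Eq. (1) is therefore bounded by $(11\times27.5/16\pi)\,r^3f^{-3/2}$, and this gives the second bound. Only Eq. (12) was used, so $T$ may be replaced by $\sqrt{W_0}$.

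Causality follows from the Paley–Wiener theorem, because $1/(\omega^2T)$ is bounded and holomorphic in the upper half-plane. ∎

No estimate of the form (24) holds with $W=1$, since $\omega^{-3}$ is unbounded. Nor does one hold after adding finitely many correction terms that contain further time integrals.

## III. Analytic Tests

We report no simulations. We instead compare the formulae with results known in closed form.

Expanding Eq. (9) at large $r$ gives
$$W=1-\frac{\lambda+6a\omega(m-a\omega)}{2\omega^2r^2}+\frac{M(\lambda-1)}{\omega^2r^3}+O(r^{-4}),$$
which is Eq. (50) of Ref. [6].

For $M=0$, the squared moduli of the polynomials (19) give
$$W=1-\frac2{x^2}+\frac9{4x^8}\quad(\ell=2),\qquad W=1-\frac5{x^2}+\frac{225}{4x^8}\Big(1+\frac9{x^2}\Big)\quad(\ell=3).$$
Both equal $W_0$ exactly. The first has minimum $1-(3/4)^{1/3}\approx0.091$, so the constant $1/121$ in Eq. (12) cannot be raised above this value. Scale invariance in flat space shows that the powers of $r$ in Eq. (24) are optimal.

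For $M=0$ and $\ell=2$, Eq. (21) replaces the double time integral by the damped equation
$$(\zeta^4+4\zeta^3+12\zeta^2+24\zeta+24)\,h_{2m}=16r^4\,\partial_u^2\psi_{2m},\qquad\zeta=2r\partial_u .$$

For $M=0$ and general $\ell$, $\zeta^{\ell+2}T$ is proportional to the numerator of the Padé approximant to $e^\zeta$ of degrees $(\ell+2,\ell-2)$. Saff and Varga [16] proved that such a numerator has all its zeros in the open left half-plane when its degree exceeds that of the denominator by at most four. The absence of unstable zeros in flat space is thus their result, and gravity is its borderline case. The analogous statement for spin 3 is false, because the sixth Taylor polynomial of $e^\zeta$ has zeros with positive real part.

To indicate the size of the correction, take $a=0$, $\ell=2$, $r=25M$ and $M\omega=0.1$. These are an extraction radius and the initial wave frequency of Ref. [1]. Equation (9) gives $W\approx0.700+0.00106\rho$. Treating $\psi$ there as its value at infinity misses about 30% of the flux at this frequency, while the one non-elementary factor enters with a coefficient of about $10^{-3}$.

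## IV. Conclusion

For outgoing linear perturbations of Kerr, $\psi_4$ on one sphere determines the radiated angular momentum exactly, through Eqs. (21)–(23), and stably, by Eq. (24). This holds for every radius from the photon sphere outward in Schwarzschild, and for $r\ge50M$ at any spin. The elementary weight $W_0$ can be inserted in an existing frequency-domain mode sum, using spheroidal modes when $a\ne0$. It reduces the finite-radius error of each mode to $O(r^{-10})$ and removes the need for a frequency cutoff. The same weight gives the radiated energy, on replacing $m$ by $\omega$ in Eq. (22).

We have not proved causality for $a\ne0$, and we do not claim that the threshold $50M$ is optimal. In Kerr, the transverse components require the phase of $T$ as well as its modulus.

Finally, the exactness is that of linear theory outside the sphere, with $\psi_4$ referred to the background coordinates and tetrad. Nonlinear propagation and errors in identifying that background are not corrected. In particular, a square-integrable $\psi$ gives a strain with no memory. The contribution of memory to the angular momentum, and the associated supertranslation ambiguity [17], must be treated separately.
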